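\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\go}{g^{\mathrm{old}}}
\newcommand{\la}{\lessapprox}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\title{\textbf{Global solutions, scattering and the exact decay rate for the Akers--Milewski equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Akers--Milewski equation is a two-dimensional model for capillary-gravity waves. It is quadratic and quasilinear, has a curve of space-time resonances, and has neither scaling nor rotation symmetry. For both signs of the transverse dispersion, we prove that small, smooth, localized data with zero mean in $x$ generate global solutions. These stay bounded, and scatter, in the Sobolev space of the data. Nevertheless they do not in general decay like linear waves. We show that $\|u(t)\|_{L^\infty}=(\mathfrak{a}\log t+O(1))/t$, and we compute $\mathfrak{a}$ and the leading profile from the scattering state. The logarithm comes from the second harmonic resonance.
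\end{abstract}

\section{Introduction}

We study the large time behavior of real solutions to the initial value problem (IVP)
\begin{equation}\label{AM}
\begin{cases}
\partial_tu+\mathcal{H}_xu-\mathcal{H}_x\partial_x^2u-\sigma\mathcal{H}_x\partial_y^2u+u\partial_xu=0,\qquad z=(x,y)\in\R^2,\ t\in\R,\\
u(z,0)=u_0(z),
\end{cases}
\end{equation}
where $\sigma=\pm1$ and $\mathcal{H}_x$ has symbol $-i\sign(\xi)$. Akers and Milewski \cite{AM} proposed this equation for gravity-capillary waves on deep water. Its dispersion relation is
\[
\omega(\zeta)=\sign(\xi)\big(1+Q(\zeta)\big),\qquad Q(\zeta)=\xi^2+\sigma\eta^2,\qquad \zeta=(\xi,\eta).
\]
The flow formally conserves the $L^2$ norm and the energy
\[
E(u)=\frac12\int |D_x^{1/2}u|^2+|D_x^{-1/2}u|^2+\sigma|D_x^{-1/2}\partial_yu|^2-\frac13u^3\,dz,
\]
whose quadratic part is indefinite when $\sigma=-1$.

Duque \cite{Du} proved local well-posedness (LWP) of \eqref{AM} in $H^s(\R^2)$ for $s>2$. Ria\~no \cite{Ri} reached $s>3/2$, on the plane and on the torus, and noted that the flow map is not $C^2$. He also showed that weights $|z|^r$ with $1/2<r<3/2$ persist if $\widehat{u_0}(0,\eta)=0$. Local results for the Shrira equation, in which $\sigma=1$ and the term $\mathcal{H}_xu$ is absent, are in \cite{BJM,Ri,Sc}. Small data scattering for related equations with higher powers $u^p\partial_xu$ is in \cite{PS}. We know of no published result on the long time behavior of \eqref{AM}.

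Linear waves decay like $1/t$, which is borderline for a quadratic nonlinearity. Moreover, $\omega(2\zeta)=2\omega(\zeta)$ on the curve
\[
\Gamma=\{\zeta: Q(\zeta)=1/2\}.
\]
This is the second harmonic resonance of Wilton \cite{Wi}. It is a space-time resonance in the sense of Germain, Masmoudi and Shatah \cite{GMS}, and the nonlinearity does not vanish on it. Bernicot and Germain \cite{BG} found that in such a situation the \emph{second Picard iterate} decays only like $(\log t)/t$. They pointed out that, at this rate, the usual energy inequality does not even give polynomial bounds on Sobolev norms.

Our first result is that small solutions are nevertheless global, bounded and asymptotically free.

\begin{theorem}\label{T1}
Let $\sigma=\pm1$ and $r>1$. For every sufficiently large integer $N$ there is $\e_0>0$ with the following property. Let $u_0$ be real, with
\begin{equation}\label{data}
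\e:=\|u_0\|_{H^N}+\|\langle z\rangle^ru_0\|_{L^2}\le\e_0,\qquad \widehat{u_0}(0,\eta)=0\ \text{ for all }\eta.
\end{equation}
Then \eqref{AM} has a unique solution $u\in C(\R;H^N(\R^2))$. It satisfies $\sup_t\|u(t)\|_{H^N}\le2\e$, and there are $u_\pm\in H^N(\R^2)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\omega(D)}u_\pm\|_{H^N}=0.
\]
\end{theorem}

The second result identifies the effect of the resonance. Put $c_1=i/(4\pi)$, $c_{-1}=1/(4\pi)$ and $\log_+=\max(\log,0)$.

\begin{theorem}\label{T2}
Let $u$ and $u_+$ be as in Theorem \ref{T1}. On the set $|Q-1/2|\le1/4$, the function $\widehat{u_+}$ is continuous and equals $\widehat{u_0}+O(\e^2)$. Define
\[
\mathcal{W}(\zeta)=-\frac{ic_\sigma}{4}\max(\xi,0)\,\widehat{u_+}(\zeta/2)^2,\qquad
\mathfrak{a}=\frac1{32\pi^2}\max_{\zeta\in\Gamma}|\xi|\,|\widehat{u_+}(\zeta)|^2.
\]
\begin{itemize}
\item[(i)] Uniformly for $t\ge2$ and $z\in\R^2$, with $\zeta=-(x,\sigma y)/(2t)$,
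\[
u(z,t)=\frac2t\,\mathrm{Re}\Big(c_\sigma e^{it(1-Q(\zeta))}\mathcal{W}(\zeta)\Big)\log_+\frac1{|Q(\zeta)-2|+t^{-1/2}}+O\Big(\frac\e t\Big).
\]
\item[(ii)] For $t\ge2$,
\[
\|u(t)\|_{L^\infty}=\frac{\mathfrak{a}\log t+O(\e)}{t}.
\]
\item[(iii)] For almost every $\zeta$ with $\xi>0$, $\ \widehat{u_+}(\zeta)=\mathcal{W}(\zeta)\log_+\dfrac1{|Q(\zeta)-2|}+O(\e)$.
\end{itemize}
\end{theorem}

\begin{remarks}
\begin{itemize}
\item[(i)] The solution decays at the linear rate $1/t$ if and only if $\widehat{u_+}$ vanishes on $\Gamma$. If $u_0$ is a small enough nonzero multiple of a fixed admissible function whose Fourier transform is not identically zero on $\Gamma$, then $\mathfrak{a}>0$.
\item[(ii)] The range $r>1$ is the one in which the weighted space embeds in $L^1$. For such data, the zero mean condition in \eqref{data} follows from $D_x^{-1/2}u_0\in L^2$, so it holds in the energy space.
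\item[(iii)] The closest earlier results are those of Deng, Ionescu and Pausader \cite{DIP} on the Euler--Maxwell system, and of Deng, Ionescu, Pausader and Pusateri \cite{DIPP} on the full gravity-capillary system. Both treat circles of space-time resonances and use many powers of the rotation vector field, which is not available for \eqref{AM}. Their decay estimates lose a small power of $t$. In \cite{DIPP} the top Sobolev norm is allowed to grow, and logarithmic growth of the Fourier transform on the resonant circle is remarked upon. To our knowledge, Theorem \ref{T2} is the first proof that the rate found in \cite{BG} is the exact decay rate of a nonlinear flow with such resonances.
\item[(iv)] The proof uses the oscillation created by the term $\mathcal{H}_xu$, and does not cover the Shrira equation. We have not tried to make $N$ small.
\end{itemize}
\end{remarks}

We use no vector fields. Instead we represent waves as superpositions of fundamental solutions focused at different points of space-time. A product of two such Gaussians is again one of them, and the second harmonic created at time $s$ is focused at time $s/2$. We split the profile of the solution into this second harmonic and a remainder that stays bounded in $L^1$.

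Cubic interactions then become explicit oscillatory integrals. Because a harmonic can interact only after it has been created, all but one of them are nonstationary. This is a form of the separation of resonances introduced in \cite{Ge}. The exception is the reaction of the harmonic on the wave that created it, and its output is well localized. The poorly localized part of the solution is handled by a smoothing estimate of Radon type, modelled on the $L^2$ lemma of \cite{DIPP}. Combined with Kato's local smoothing argument \cite{Ka}, that estimate also gives the uniform energy bound.

Section \ref{S2} fixes notation and collects preliminaries. Section \ref{S3} contains the multilinear estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

\section{Notation and preliminaries}\label{S2}

We write $\widehat\phi(\zeta)=\mathcal{F}\phi(\zeta)=\int e^{-iz\cdot\zeta}\phi\,dz$, $D=-i\nabla$, $\zeta^*=(\xi,\sigma\eta)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$. We fix a smooth radial cutoff $0\le\varphi\le1$, on $\R$ or $\R^2$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Set $P_{\le M}=\varphi(D/M)$ and $P_{>M}=1-P_{\le M}$. By the symmetry $(z,t)\mapsto(-z,-t)$ we consider only $t\ge0$.

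Fix a sufficiently small $\beta\in(0,r-1)$, and let
\[
b=1+\beta/10,\qquad \delta=\beta^2,\qquad N\ge\beta^{-3},\qquad \|\phi\|_X=\|\langle z\rangle^b\phi\|_2 .
\]
Thus $X\subset L^1$. We then fix a large $T_0$, and choose $\e_0$ last. Implicit constants may depend on $\beta,N,T_0$, but \emph{a constant $C$ in an exponent is absolute}. Throughout,
\[
T\ge T_0,\qquad \lambda=T^\delta,\qquad P=P_{\le4\lambda},\qquad A\la B\ \text{ means }\ A\lesssim T^{C\beta}B .
\]
A term is \emph{negligible} if it is $O(T^{-100})$ times the relevant power of $\e$. The integers $j,n\ge0$, which count weights and derivatives, range over a large finite set depending only on $\beta$. A smooth $L^1$-valued function $V$ of one or two time variables has \emph{size $m$, radius $\rho$ and rate $\gamma$} if its time derivatives satisfy
\[
\|\langle z/\rho\rangle^j\partial^nV\|_1\lesssim m\gamma^n .
\]

\subsection{The equation for the profile}

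Let $\Pi$ be the multiplier $\mathbf 1_{\{\xi>0\}}$, and put
\[
U(t)=e^{it(1+Q(D))},\qquad \psi=\Pi u,\qquad f(t)=U(-t)\psi(t).
\]
Then $u=\psi+\overline\psi$ and $\Pi(u^2)=\psi^2+2\Pi|\psi|^2$. Hence
\begin{equation}\label{prof}
\partial_tf=B^+_t(f,f)+\Pi B_t^-(f,f),
\end{equation}
where
\[
B_t^+(v,w)=-\tfrac12\partial_xU(-t)\big(U(t)v\cdot U(t)w\big),\qquad
B_t^-(v,w)=-\partial_xU(-t)\big(U(t)v\cdot\overline{U(t)w}\big).
\]

Let $K_a$ be the kernel of $e^{iaQ(D)}$. For $a>0$ we have $K_a(z)=c_\sigma a^{-1}e^{-iQ(z)/4a}$ and $K_{-a}=\overline{K_a}$. In particular, the Strichartz estimate $\|U(t)\phi\|_{L^4_{t,z}}\lesssim\|\phi\|_2$ holds for both signs. Completing the square gives, for nonzero $a$, $a'$ and $a+a'$,
\begin{equation}\label{prod}
K_a(z-p)\,K_{a'}(z-p')=K_{a+a'}(p-p')\,K_{\frac{aa'}{a+a'}}\Big(z-\frac{a'p+ap'}{a+a'}\Big).
\end{equation}
Define $E_{\tau,p}$ by $\widehat{E_{\tau,p}}(\zeta)=e^{-i\tau Q(\zeta)-ip\cdot\zeta}$, so that $U(t)E_{\tau,p}=e^{it}K_{t-\tau}(\cdot-p)$. Let $\|\phi\|_{\A_\theta}$ be the infimum of the total variations of the measures $\mu$ on $[0,\theta]\times\R^2$ with $\phi=\int E_{\tau,p}\,d\mu(\tau,p)$. This norm is at most $\|\phi\|_1$, and convolution with an integrable kernel is bounded for it. Clearly
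\begin{equation}\label{disp}
\|\widehat\phi\|_\infty+(t-\theta)\|U(t)\phi\|_\infty\lesssim\|\phi\|_{\A_\theta},\qquad t>\theta .
\end{equation}
From \eqref{prod} with $a,a'\in[s/2,s]$ we obtain
\begin{equation}\label{alg}
\|P_{\le M}B_s^+(v,w)\|_{\A_{3s/4}}\lesssim Ms^{-1}\|v\|_{\A_{s/2}}\|w\|_{\A_{s/2}}.
\end{equation}

\subsection{Elementary estimates}

\begin{lemma}\label{elem}
\begin{itemize}
\item[(i)] If $\widehat\phi(0,\eta)\equiv0$, then $\|\Pi\phi\|_X\lesssim\|\phi\|_X$.
\item[(ii)] Let $M,L\ge1$ and $|\tau|\lesssim L$. If $\widehat\phi$ is supported in $|\zeta|\lesssim M$, then
\[
\|\langle z/ML\rangle^je^{i\tau Q(D)}\phi\|_2\lesssim M\|\langle z/ML\rangle^j\phi\|_1 .
\]
\item[(iii)] If $|t|\le2T$ and $\rho\gtrsim\lambda^3T$, then
$\|U(t)\phi\|_{L^2(|z|\ge2\rho)}\lesssim\|\phi\|_{L^2(|z|\ge\rho)}+\rho^{-100}\|\phi\|_{H^{N-1}}$.
\item[(iv)] $\displaystyle\Big\|P\int_{|\tau|\le T^2}e^{-i\tau Q(D)}Z(\tau)\,d\tau\Big\|_2^2\lesssim\log T\int\|Z(\tau)\|_1^2\,d\tau$.
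\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\nabla(\mathbf 1_{\{\xi>0\}}\widehat\phi)=\mathbf 1_{\{\xi>0\}}\nabla\widehat\phi$. The indicator of a half plane is a multiplier on $H^{b-1}$, since $b-1<1/2$ (see \cite{St}).

(ii) Use Plancherel's theorem and the bound $|\partial^\alpha e^{i\tau Q}|\lesssim(ML)^{|\alpha|}$ on the support of $\widehat\phi$.

(iii) The contribution of $P_{>\rho^\delta}\phi$ is bounded by the last term. Since $\rho^\delta T\lesssim\rho^{1-\delta}$, part (ii) shows that the kernel of $U(t)P_{\le\rho^\delta}$ has $L^1$ norm $O(\rho^{-100})$ on $|z|\ge\rho$.

(iv) The $L^1\to L^\infty$ norm of $P^2e^{i(\tau-\tau')Q(D)}$ is $\lesssim\min(\lambda^2,|\tau-\tau'|^{-1})$. Expand the square and apply Schur's test.
\end{proof}

\begin{lemma}\label{ibp}
Let $J$ be an interval with $|J|\le T$, and let $\lambda/T\lesssim\nu\lesssim1$. Suppose that $\theta$ is real, with $|\theta'|\sim\nu$ and $|\theta^{(n+1)}|\lesssim\nu T^{-n}$. Suppose that $A$ takes values in a Banach space, with $\|A^{(n)}\|\lesssim(\nu/\lambda)^n$. Then $\|\int_Je^{i\theta}A\,dt\|\lesssim1/\nu$. If $A$ vanishes near the endpoints of $J$, the integral is negligible.
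\end{lemma}

\begin{proof}
After $n$ integrations by parts, the boundary terms are $O(1/\nu)$ and the remaining integral is $O(T\lambda^{-n})$.
\end{proof}

\section{Multilinear estimates}\label{S3}

In this section $I$ is an arbitrary subinterval of $[T,2T]$.

\subsection{Interaction with an arbitrary $L^2$ wave}

The decay \eqref{disp} alone would give the next estimate without the factor $T^{-1/4}$.

\begin{lemma}\label{radon}
If $0\le2\tau\le\inf I$, then
\[
\Big\|P_{\le M}\int_IB_t^\pm(w,E_{\tau,p})\,dt\Big\|_2+\Big\|P_{\le M}\int_IB_t^\pm(E_{\tau,p},w)\,dt\Big\|_2\lesssim MT^{-1/4}\|w\|_2 .
\]
\end{lemma}

\begin{proof}
Put $a=t-\tau\in[T/2,2T]$ and $\widetilde w=e^{i\tau Q(D)}w$. Writing the products as convolutions in frequency, we find
\begin{equation}\label{ray}
\begin{aligned}
\mathcal{F}B_t^-(w,E_{\tau,p})(\zeta)&=-i\xi\,\widehat{E_{\tau,p}}(\zeta)\,e^{-it-2iaQ(\zeta)}\,\widetilde w(p+2a\zeta^*),\\
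\mathcal{F}B_t^-(E_{\tau,p},w)(\zeta)&=-i\xi\,\widehat{E_{\tau,p}}(\zeta)\,e^{-it}\,\overline{\widetilde w(p-2a\zeta^*)}.
\end{aligned}
\end{equation}
Apart from constants and the factor $\partial_x$, the operator $B_t^+(\cdot,E_{\tau,p})$ is the adjoint of $B_t^-(\cdot,E_{\tau,p})$. So it suffices to show that
\[
\mathcal{R}w(\zeta)=\int_Je^{-ia(1+cQ(\zeta))}w(2a\zeta)\,da,\qquad c\in\{0,2\},
\]
has norm $O(T^{-1/4})$ on $L^2$ for every interval $J\subset[T/2,2T]$.

Fix a unit vector $\mathbf n$ and let $q=cQ(\mathbf n)$. The substitution $v=2a\varrho$ gives
\[
\int_0^\infty|\mathcal{R}w(\varrho\mathbf n)|^2\varrho\,d\varrho=\int_0^\infty\!\!\int_0^\infty k(v,v')\,w(v\mathbf n)\overline{w(v'\mathbf n)}\,dv\,dv',
\]
where
\[
k(v,v')=\int_{J\cap(v/v')J}e^{-i\alpha\theta(a)}\frac{da}{4a},\qquad \alpha=\frac{v-v'}{v},\qquad\theta(a)=a+\frac{qv^2}{4a}.
\]
The kernel vanishes unless $v\sim v'$. If $|q|v^2\le T^2/2$, then $\theta'\ge1/2$ and $\theta'$ is monotone. Otherwise $|\theta''|\gtrsim1/T$. In both cases van der Corput's lemma and the trivial bound give $|k|\lesssim(T|\alpha|)^{-1/2}$. Thus $\int|k(v,v')|\,dv'\lesssim T^{-1/2}v$. By Schur's test the double integral is $\lesssim T^{-1/2}\int|w(v\mathbf n)|^2v\,dv$. It remains to integrate in $\mathbf n$.
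\end{proof}

For functions on an interval $[T,T']\subset[T,2T]$, put
\[
\|w\|_{BV}=\|w(T)\|_2+\int_T^{T'}\|w'(s)\|_2\,ds,\qquad
[\Psi]=\|\Psi(T)\|_{\A_{T/2}}+\int_T^{T'}\|\Psi'(s)\|_{\A_{s/2}}\,ds .
\]
Writing $w$ and $\Psi$ as integrals of their derivatives and using Minkowski's inequality, we obtain the following.

\begin{corol}\label{bv}
For $I\subset[T,T']$ we have $\|U(t)w(t)\|_{L^4(I\times\R^2)}\lesssim\|w\|_{BV}$ and
\[
\Big\|P_{\le M}\int_IB_t^\pm(w,\Psi)\,dt\Big\|_2+\Big\|P_{\le M}\int_IB_t^\pm(\Psi,w)\,dt\Big\|_2\lesssim MT^{-1/4}[\Psi]\,\|w\|_{BV}.
\]
\end{corol}

\subsection{Waves with nearby focal times}

\begin{lemma}\label{zero}
Let $1\le L\le T^{0.9}$, $0\le2\tau_1,2\tau_2\le\inf I$ and $|\tau_1-\tau_2|\le L$. Let $V_1(t),V_2(t)$ have size $1$, radius $L$ and rate $1/\lambda$, with $\widehat{V_1}$ supported in $|\zeta|\lesssim\lambda$. Then
\[
\Big\|P\int_IB_t^-\big(e^{-i\tau_1Q(D)}V_1,e^{-i\tau_2Q(D)}V_2\big)\,dt\Big\|_2\lesssim\lambda^3LT^{-2}.
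\]
\end{lemma}

\begin{proof}
Let $a=t-\tau_2$ and $\widetilde w(t)=e^{i(\tau_2-\tau_1)Q(D)}V_1(t)$. By \eqref{ray}, the Fourier transform of the integrand is $e^{-it}A(t,\zeta)$, where
\[
A(t,\zeta)=-i\xi e^{-2iaQ(\zeta)}\int\widehat{E_{\tau_2,p}}(\zeta)\,\widetilde w(t,p+2a\zeta^*)\,\overline{V_2(t,p)}\,dp .
\]
Lemma \ref{elem}(ii) gives $\|\langle z/\lambda L\rangle^j\widetilde w\|_2\lesssim\lambda$. Put $\mu=\lambda^2L/T$. If $|\zeta|\ge\mu$, then $|p|+|p+2a\zeta^*|\gtrsim\lambda^2L$, so this region is negligible. In $L^2(|\zeta|\le\mu)$ the norm of $A$ is $O(\mu\lambda/T)$, and each time derivative gains a factor $\mu^2+\mu\lambda+1/\lambda\lesssim1/\lambda$. Apply Lemma \ref{ibp} with $\nu=1$.
\end{proof}

\subsection{Interaction with a second harmonic}

In the next lemma, $s$ is the time at which the harmonic is created, and $t\ge s$ is the time at which it interacts.

\begin{lemma}\label{cubic}
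Let $\rho\ge T^{0.6}$, $\lambda^2\rho\le L\le T$ and $0\le2\tau_2\le\inf I$. Let $\cD$ be a convex polygon with $O(1)$ sides contained in $\cD_0=\{(t,s):t\in I,\ 0<s\le t\}$. Let $V(t)$ and $W(t,s)$ have size $1$ and radius $\rho$ on $\cD$. Assume that $V$ has rate $(\rho/T)^2$, and that $W$ has rate $(\rho/T)^2$ for $s\ge T/2$ and rate $1/\lambda$ for $s<T/2$. Put
\[
v=e^{-i\tau_2Q(D)}V(t),\qquad w=s^{-1}e^{is}e^{-isQ(D)/2}W(t,s).
\]
\begin{itemize}
\item[(i)] If $\cD=\cD_0$ and $W$ is supported in $S/2\le s\le2S$, with $S\ge\lambda$, then
\[
\Big\|P\iint_{\cD}B_t^+(w,v)\,ds\,dt\Big\|_2\lesssim\lambda^2S^{-1/2}T^{-1}.
\]
\item[(ii)] If $s-2\tau_2\ge L$ on $\cD$, then $\|P\iint_{\cD}B_t^-(v,w)\,ds\,dt\|_2\lesssim\lambda^2L^{-3/2}$.
\item[(iii)] If $s-2\tau_2\ge L$ and $t-s+2\tau_2\ge L$ on $\cD$, then $\|P\iint_{\cD}B_t^-(w,v)\,ds\,dt\|_2\lesssim\lambda^2L^{-3/2}$.
\end{itemize}
\end{lemma}

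\begin{proof}
Let $(\iota_1,\iota_2)$ be $(+,+)$, $(-,+)$, $(+,-)$ in the three cases, and write $W^+=W$, $W^-=\overline W$, and likewise for $V$. Put
\[
a_1=t-s/2,\qquad a_2=t-\tau_2,\qquad k=a_1/a_2,\qquad d=1+\iota_1\iota_2k,\qquad l=2k-1.
\]
Since $s\le t$ and $2\tau_2\le t$, we have $a_1,a_2\in[t/2,t]$ and $k\in[1/2,2]$. In cases (ii) and (iii),
\begin{equation}\label{dl}
d=\frac{s/2-\tau_2}{a_2}>0,\qquad l=\frac{t-s+\tau_2}{a_2}\ge0,\qquad l+2d=1.
\end{equation}
By \eqref{prod}, the integrand is a constant multiple of
\begin{equation}\label{triple}
\frac{e^{i\iota_1(s+\iota_2t)}}{s}\iint K_{\iota_2a_2d}(p_1-p_2)\,\partial_xE_{\tau,p}\,W^{\iota_1}(t,s,p_1)V^{\iota_2}(t,p_2)\,dp_1dp_2,
\end{equation}
where $\tau=t-\iota_1a_1/d$ and $p=p_2+(p_1-p_2)/d$.

\medskip\noindent\emph{Change of variables.} The definition of $\tau$ reads $(t-\tau)^{-1}=\iota_1/a_1+\iota_2/a_2$. We use $(t,\tau)$ as coordinates, so that $|\partial s/\partial\tau|=2d^2$. For fixed $\tau$, $s$ is a rational function of $t$ of bounded degree. Hence the section $\cD_\tau$ of $\cD$ consists of $O(1)$ intervals. Differentiating in $t$ at fixed $\tau$ gives
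\[
\begin{array}{c|c|c|c}
&s'&s'+\iota_2&a_2d'\\ \hline
\text{(i)}&-4k&1-4k&d\\
\text{(ii)}&4(1-k)&5-4k&d\\
\text{(iii)}&4k(1-k)&-l^2&dl
\end{array}
\]
In case (iii) we also have $a_2l'=-2dl$ and
\begin{equation}\label{tau}
\tau_2-\tau=a_2l/d .
\end{equation}
Therefore, on each interval of $\cD_\tau$, $d$ is comparable to a constant and $|d^{(n)}|\lesssim dT^{-n}$. The same holds for $l$ in case (iii). Let $\nu$ be the size of $|s'+\iota_2|$ on the interval. Then $\nu\sim1$ in case (i), because $k\ge1/2$, and in case (ii), because $k<1$. In case (iii), $\nu\sim l^2$. By \eqref{dl} and the hypotheses, in all cases
\begin{equation}\label{dnu}
d\sqrt\nu\gtrsim L/T\ge\lambda^2\rho/T,\qquad |(1/d)^{(n)}|\lesssim\sqrt\nu\,d^{-1}T^{-n}\quad(n\ge1).
\end{equation}

\noindent\emph{Integration in $t$.} Let $\phi$ be the kernel of $\partial_xP_{\le8\lambda}$. Up to a constant, the function to be estimated is $P\int e^{-i\tau Q(D)}Z(\tau)\,d\tau$, where
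\[
Z(\tau)=\int_{\cD_\tau}e^{i\iota_1(s+\iota_2t)}A(t)\,dt,\qquad
A=\frac{d^2}{s}\iint K_{\iota_2a_2d}(p_1-p_2)\,\phi(\cdot-p)\,W^{\iota_1}V^{\iota_2}\,dp_1dp_2 .
\]
We have $\|A\|_1\lesssim\lambda d/(sT)$. Each derivative in $t$ multiplies this bound by at most a constant times
\[
\gamma+\frac1s+\frac{\rho^2}{T^2d}+\frac{\lambda\rho\sqrt\nu}{Td}.
\]
Here $\gamma$ is the larger of the rates of $V$ and $W$. The third term comes from the phase of $K$ and the fourth from the motion of $p$. The accompanying powers of $|p_1-p_2|/\rho$ are absorbed by the weights. By \eqref{dnu}, and since $\nu\sim1$ wherever $s<T/2$, the sum is $O(\nu/\lambda)$. So Lemma \ref{ibp} applies in $L^1$.

In case (i) it gives $\|Z(\tau)\|_1\lesssim\lambda/(ST)$, and $Z$ is supported in $|\tau|\lesssim T$. If $S<T/4$, then $Z(\tau)$ is negligible unless $s(t,\tau)\in[S/2,2S]$ at an endpoint $t$ of $I$. These $\tau$ form a set of measure $O(S)$. Thus $\|Z\|_{L^2_\tau L^1}\lesssim\lambda S^{-1/2}T^{-1}$ for every $S$.

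In cases (ii) and (iii) we have $L/T\lesssim d\lesssim s/T$. Hence $Z$ is supported in $|\tau|\lesssim T^2/L$, and each interval contributes $O(\lambda T^{-2}/\nu)$. If $l\le1/2$ in case (iii), then $|\tau-\tau_2|\sim Tl\gtrsim L$ by \eqref{tau}. So in both cases
\[
\|Z(\tau)\|_1\lesssim\lambda T^{-2}+\lambda(L+|\tau-\tau_2|)^{-2},
\]
which gives $\|Z\|_{L^2_\tau L^1}\lesssim\lambda L^{-3/2}$. Lemma \ref{elem}(iv) finishes the proof.
\end{proof}

\section{Global existence and scattering}\label{S4}

We use the following consequence of \cite[Theorems 1.1 and 1.3(iii)]{Ri}. For data as in \eqref{data}, there is a unique maximal solution in $H^N$, and it continues as long as its $H^N$ norm is bounded. It is continuous with values in $X$ and satisfies $\widehat u(0,\eta,t)=0$. By Lemma \ref{elem}(i), and since $U(t)$ is a strongly continuous group on $X\cap H^2$, the profile $f$ is continuous in $X$.

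\subsection{Decomposition of the profile}

Let $P_s=P_{\le s^\delta}$ and $\widetilde P_s=P_{\le2s^\delta}$. Fix $\kappa\in C_c^\infty((1,2))$ with integral $1$. We write
\[
f=g+h,\qquad g(t)=\int_0^t\dot g(s)\,ds,
\]
where $\dot g(s)=0$ for $s\le T_0$, and for $s>T_0$
\begin{equation}\label{defg}
\begin{gathered}
\dot g(s)=(1-\varphi(s/T_0))P_sB_s^+(F(s),F(s)),\qquad F=h^\flat+\go,\\
h^\flat(s)=\widetilde P_s\Big[\varphi\Big(\frac z{s^{0.8}}\Big)\int\kappa\Big(\frac{s-t}{\sqrt s}\Big)h(t)\frac{dt}{\sqrt s}\Big],\qquad
\go(s)=\int_0^\infty\varphi\Big(\frac{s'}{s^\beta}\Big)\dot g(s')\,ds'.
\end{gathered}
\end{equation}
Since $F(s)$ depends only on times before $s-1$, these formulas define $g$ and $h$ step by step. By \eqref{prod},
\begin{equation}\label{G}
\begin{gathered}
\dot g(s)=s^{-1}e^{is}e^{-isQ(D)/2}G(s),\\
G(s)=-\frac{c_\sigma}4(1-\varphi(s/T_0))P_s\partial_x\int e^{-iQ(q)/8s}F(s,\cdot+q/2)F(s,\cdot-q/2)\,dq .
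\end{gathered}
\end{equation}

Fix $C_0$ so that $\|u_0\|_{H^N}+\|f(0)\|_X\le C_0\e/2$. We assume that on some interval $[0,T^*]$
\begin{gather}
\|u(t)\|_{H^N}+\|h(t)\|_X\le C_0\e,\label{B1}\\
\|h(t)-h(t')\|_2\le\e\big(t^{-1.65}(t-t')+t^{-0.9}\big),\qquad1\le t/2\le t'\le t,\label{B2}
\end{gather}
and we shall improve both bounds. All times below are at most $T^*$.

\begin{lemma}\label{size}
At a time $s\ge T_0$ the following bounds hold:
\[
\begin{array}{c|c|c|c}
&\text{size}&\text{radius}&\text{rate}\\ \hline
h^\flat&\e&s^{0.8}&s^{-1/2}\\
\go&\e s^{2\beta}&s^{1/4}&s^{-1}\\
G&\e^2s^{5\beta}&s^{0.8}&s^{-0.4}
\end{array}
\]
Moreover, $\|F(s)\|_{\A_{s/2}}\lesssim\e s^{5\delta}$ and $\|g(s)\|_{\A_{3s/4}}\lesssim\e^2s^{11\delta}$.
\end{lemma}

\begin{proof}
The first row follows from \eqref{B1}. Suppose inductively that $\|\langle z/s'^{\,0.8}\rangle^jG(s')\|_1\le\e s'^{\,5\beta}$ for $s'\le s-1$. By Lemma \ref{elem}(ii) and the Cauchy--Schwarz inequality, the kernel of $e^{-is'Q(D)/2}\widetilde P_{s'}$, weighted by $\langle z/s'^{\,1+\delta}\rangle^j$, has $L^1$ norm $O(s'^{\,1+2\delta})$. Integration over $s'\le2s^\beta$ gives the second row. The third row now follows from \eqref{G} and
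\begin{equation}\label{chirp}
|\partial_s^ne^{-iQ(q)/8s}|\lesssim(s^{-1}+|q|^2s^{-2})^n .
\end{equation}
This closes the induction for small $\e$. Finally,
\[
\|F(s)\|_{\A_{s/2}}\lesssim\e+\int_{0}^{2s^\beta}\|G(s')\|_1\frac{ds'}{s'}\lesssim\e s^{5\delta},
\]
and the bound for $g$ follows from \eqref{alg}.
\end{proof}

We also write
\[
f=\Phi+R,\qquad \Phi=h^\flat+g,\qquad R=h-h^\flat .
\]
Since $\widetilde P_tg(t)=g(t)$, the term $(1-\widetilde P_t)h=(1-\widetilde P_t)f$ is negligible in $L^2$. Let $T\ge4T_0$ and $t,t'\in[T/2,2T]$. Then \eqref{B1}, \eqref{B2}, \eqref{disp}, Lemma \ref{size} and Lemma \ref{elem}(iv) give
\begin{gather}
\|\psi(t)\|_{W^{1,\infty}}+\|U(t)\Phi(t)\|_\infty\lesssim\e\lambda^{12}T^{-1},\label{sup}\\
\|R(t)\|_2\lesssim\e T^{-0.8},\label{R}\\
\|g(t)-g(t')\|_2\la\e^2|t-t'|^{1/2}T^{-1}.\label{gL2}
\end{gather}
For the derivative in \eqref{sup} we used Bernstein's inequality below frequency $\lambda$ and the $H^N$ bound above it.

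On $[T,2T]$ we have $P_t=P_tP$ and $\|\partial_tP_t\|_{L^2\to L^2}\lesssim1/T$. By integration by parts, an $L^2$ bound for $P\int_I(\cdots)\,dt$ that holds for all $I$ implies the same bound for $\int_IP_t(\cdots)\,dt$. We use this without comment.

\subsection{The main interactions}

\begin{prop}\label{main}
Let $T\ge4T_0$. For $t\in[T,2T]$ we can write
\[
\int_T^tP_s\big[B_s^+(\Phi,\Phi)-B_s^+(F,F)\big]ds=\cE^+(t),\qquad
\int_T^tP_sB_s^-(\Phi,\Phi)\,ds=\cE^-(t)+\cL(t),
\]
where $\|\cE^\pm\|_2\lesssim\e^2T^{-1-\beta/3}$, $\cL(T)=0$, $\widehat\cL$ vanishes on $\xi=0$, and
\[
\|\cL'\|_2\la\e^2T^{-1.665},\qquad\|\cL'\|_X\la\e^2T^{-0.995},\qquad\|\cL\|_X\la\e^2T^{-0.01}.
\]
\end{prop}

\begin{proof}
We omit the factor $\e^2$. Put $L_1=\lambda^2T^{0.8}$.

\medskip\noindent{\bf Estimate for $B^+$.} We have $\Phi-F=\sum_Sg_S$, where $S\ge T^\beta/2$ is dyadic and
\[
g_S(t)=\int_0^t(1-\varphi(s/t^\beta))\big(\varphi(s/S)-\varphi(2s/S)\big)\dot g(s)\,ds .
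\]
By symmetry,
\[
B_t^+(\Phi,\Phi)-B_t^+(F,F)=\sum_SB_t^+\Big(g_S,\ 2F+2\sum_{S'<S}g_{S'}+g_S\Big).
\]
The second argument is $2h^\flat(t)$ plus an integral of $\dot g(s_2)$ over $s_2\le\min(t,8S)$, with a bounded scalar weight of rate $1/T$ in $t$. We apply Lemma \ref{cubic}(i) with $\rho=T^{0.8}$. For $h^\flat$ we take $\tau_2=0$. For each $s_2$ we take $\tau_2=s_2/2$ and the interval $I\cap[s_2,\infty)$. By Lemma \ref{size},
\[
\|\cE^+\|_2\lesssim\lambda^2T^{-1}\sum_{S\ge T^\beta/2}S^{10\beta-1/2}\lesssim T^{-1-\beta/3}.
\]

\noindent{\bf The nonstationary part of $B^-$.} Assign to $h^\flat$ the creation time $s=0$. Then $B_t^-(\Phi,\Phi)$ is an integral over the creation times $s_1,s_2\in[0,t]$ of its first and second arguments. We distinguish four regions.
\begin{itemize}
\item[(a)] $|s_1-s_2|\le L_1$. Apply Lemma \ref{zero} for each fixed pair $(s_1,s_2)$.
\item[(b)] $s_2>s_1+L_1$. Fix $s_1$ and apply Lemma \ref{cubic}(ii) with $s=s_2$ and $\tau_2=s_1/2$.
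\item[(c)] $s_1>s_2+L_1$, and either $t-s_1>L_1$ or $s_2>L_1$. Fix $s_2$ and apply Lemma \ref{cubic}(iii) with $s=s_1$ and $\tau_2=s_2/2$.
\item[(d)] $t-s_1\le L_1$ and $s_2\le L_1$.
\end{itemize}
With $\rho=T^{0.8}$ and $L=L_1$, the time integrals of (a), (b) and (c) are $\la T^{-1.2}$ in $L^2$. We put them in $\cE^-$. Region (d) contributes
\[
\cN(t)=P_tB_t^-\big(g(t)-g(t-L_1),\ h^\flat(t)+g(L_1)\big).
\]

\noindent{\bf The stationary part of $B^-$.} We freeze $h$ and localize it further. Let
\[
h_*=\widetilde P_T\big[\varphi(z/T^{0.65})h(T)\big].
\]
By \eqref{B1}, \eqref{B2} and \eqref{R}, $\|h^\flat(s)-h_*\|_2\lesssim\e T^{-0.65}$ for $s\in[T/2,2T]$. On this interval define $\dot g_*$ and $G_*$ by \eqref{G}, with $h_*+\go$ in place of $F$, and let $g_*$ be a primitive of $\dot g_*$. By \eqref{chirp}, $G_*$ has size $T^{5\beta}$, radius $T^{0.65}$ and rate $T^{-0.7}$. For $T^{0.66}\le L\le L_1$ put
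\[
\cN_L(t)=P_tB_t^-\big(g_*(t)-g_*(t-L),\ h_*+g(L)\big).
\]
We claim that
\begin{equation}\label{three}
\|\cN-\cN_{L_1}\|_2\la T^{-1.85},\qquad\|\cN_L\|_2\la L^{1/2}T^{-2},\qquad\Big\|\int_I(\cN_{L_1}-\cN_L)\,dt\Big\|_2\la L^{-3/2}.
\end{equation}
By \eqref{disp} and H\"older's inequality,
\[
\|\dot g-\dot g_*\|_2\la T^{-1.65},\qquad \|U(t)(g_*(t)-g_*(t-L_1))\|_\infty\la L_1T^{-2}.
\]
Hence replacing $g$ by $g_*$ in the first argument of $\cN$, and then $h^\flat$ by $h_*$ in the second, costs $\la L_1T^{-2.65}$ each time. This is the first bound. The second follows from \eqref{disp} and from \eqref{gL2}, which also holds for $g_*$. The third is Lemma \ref{cubic}(iii) with $\rho=T^{0.65}$, applied as in (c). Note here that $G(s_2)$ has radius at most $L_1^{0.8}\le T^{0.65}$ when $s_2\le L_1$.

Next we locate these terms in space. In the representation \eqref{triple} of $\cN_L$ we have $d\sim1$ and $l\lesssim L/T$. So $|p|\lesssim|p_1|+|p_2|$, and $|\tau|\lesssim L$ by \eqref{tau}. By Lemma \ref{elem}(ii), the part of $\cN_L$ in $|z|\ge\lambda^2L$ is negligible in $X$. The same holds for $\cN$, with $L=L_1$. In the remaining ball, the $X$ norm is $\la L$ times the $L^2$ norm.

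We now define $\cL$ by $\cL(T)=0$ and
\[
\cL'=\cN-\cN_{L_1}+\cN_{T^{0.67}}.
\]
The primitive of $\cN-\cL'$ is $\la T^{-1.005}$ in $L^2$ by \eqref{three}, and we put it in $\cE^-$. The two bounds for $\cL'$ follow from \eqref{three} and the localization. Finally, write
\[
\cL'=(\cN-\cN_{L_1})+\cN_{T^{0.66}}+(\cN_{T^{0.67}}-\cN_{T^{0.66}}).
\]
Applying the three bounds of \eqref{three} to these three terms in turn, we get
\[
\|\cL\|_X\la T^{1+0.8-1.85}+T^{1+0.99-2}+T^{0.67-0.99}\lesssim T^{-0.01}.\qedhere
\]
\end{proof}

\subsection{Weighted estimates}

\begin{prop}\label{weight}
Let $T\ge8T_0$. Then
\begin{align}
\|h(t)-h(t')\|_2&\lesssim\e^2\big(T^{-1.66}|t-t'|+T^{-1-\beta/3}\big),&&t,t'\in[T/2,2T],\label{hL2}\\
\|h(t)-h(T)\|_X&\lesssim\e^2T^{-\beta/20},&&t\in[T,2T].\label{hX}
\end{align}
\end{prop}

\begin{proof}
By \eqref{prof}, $h(t)-h(T)=Y^++\Pi Y^-$, where
\[
Y^+=\int_T^t\big(B_s^+(f,f)-\dot g\big)ds,\qquad Y^-=\int_T^tB_s^-(f,f)\,ds .
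\]
The terms $(1-P_s)B_s^\pm(f,f)$ are negligible in $L^2$, and we absorb their integrals in $\cE^\pm$. Then
\[
Y^+=\cE^++\cK^+,\qquad Y^-=\cE^-+\cL+\cK^-,\qquad\cK^\pm=\int_T^tP_s\big[B_s^\pm(f,R)+B_s^\pm(R,\Phi)\big]ds .
\]
With $\cE=\cE^++\Pi\cE^-$ and $\cK=\cK^++\Pi\cK^-$, this reads
\begin{equation}\label{hdec}
h(t)=h(T)+\cE+\Pi\cL+\cK .
\end{equation}
By \eqref{sup} and \eqref{R}, $\|\cK'\|_2\la\e^2T^{-1.8}$. Using \eqref{hdec} on $[T/2,T]$ and on $[T,2T]$ gives \eqref{hL2}.

\medskip\noindent{\bf Improved estimate for $\cK^\pm$.} Write $R=R_1+R_2$, where
\[
R_1=\widetilde P_t\big[(1-\varphi(z/t^{0.8}))(h-\cE)\big].
\]
The term $R_2$ is controlled by $\cE$, by $(1-\widetilde P_t)f$, and by the variation of $h$ over a time $2\sqrt t$. So \eqref{hL2} gives $\|R_2\|_2\lesssim\e T^{-1-\beta/3}$. By \eqref{sup}, $R_2$ contributes $O(\e^2\lambda^{13}T^{-1-\beta/3})$ to $\cK^\pm$.

By \eqref{B1}, \eqref{hdec} and Lemma \ref{elem}(i),
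\[
\|R_1\|_{BV}\lesssim\e T^{-0.8}+\int\big(T^{-0.8}\|\cL'\|_X+\|\cK'\|_2\big)dt\la\e T^{-0.795}.
\]
Both $f$ and $\Phi=f-R$ have the form $\Psi+w_1+w_2$, where $\Psi=h(T)+\Pi\cL+g$ and
\[
[\Psi]\la\e T^{0.005},\qquad\|w_1\|_{BV}\la\e T^{-0.795},\qquad\|w_2\|_2\lesssim\e T^{-1}.
\]
We estimate the interactions of $R_1$ with these three terms by Corollary \ref{bv}. For $w_1$ we put both factors in $L^4_{t,z}$. For $w_2$ we put $U(t)R_1$ in $L^4_{t,z}$ and use Bernstein's inequality on the product. The total is
\[
\la\e^2T^{-0.795}\big(T^{-1/4+0.005}+T^{1/2-0.795}+T^{3/4-1}\big)\lesssim\e^2T^{-1.04}.
\]
We conclude that
\begin{equation}\label{Yint}
\|Y^+\|_2+\|Y^--\cL\|_2\lesssim\e^2\lambda^{13}T^{-1-\beta/3}.
\end{equation}

\noindent{\bf The exterior region.} Let $\ell=\lambda^3T$. By Lemmas \ref{size} and \ref{elem}(ii), the part of $g$ in $|z|\gtrsim\ell$ is negligible in $X$. So \eqref{B1}, Lemma \ref{elem}(iii) and interpolation with $H^N$ give, for $\rho\ge\ell/2$,
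\begin{equation}\label{ext}
\|\psi(t)\|_{L^2(|z|\ge\rho)}\lesssim\e\rho^{-b},\qquad\|\psi(t)\|_{W^{1,\infty}(|z|\ge\rho)}\lesssim\e\rho^{-b+\delta}.
\end{equation}
By Lemma \ref{elem}(iii) again, $\|B_t^\pm(f,f)\|_{L^2(|z|\ge2\rho)}\lesssim\e^2\rho^{-2b+\delta}$. Summing over dyadic $\rho$, the part of $Y^\pm$ in $|z|\ge\ell$ has $X$ norm $O(\e^2T^{1-b+\delta})$. In $|z|\le\ell$ we use \eqref{Yint}. Altogether,
\[
\|Y^\pm\|_X\lesssim\e^2\big(T^{1-b+\delta}+\ell^b\lambda^{13}T^{-1-\beta/3}\big)+\|\cL\|_X\lesssim\e^2T^{-\beta/20}.
\]
Since $\widehat{Y^-}$ vanishes on $\xi=0$, Lemma \ref{elem}(i) gives \eqref{hX}.
\end{proof}

\subsection{Energy estimates}

We use the norm $\|u\|_{H^N}^2=\sum_{|\alpha|\le N}\|\partial^\alpha u\|_2^2=2\|f\|^2_{H^N}$.

\begin{prop}\label{energy}
Let $T\ge8T_0$ and $t\in[T,2T]$. Uniformly in $M>0$,
\[
\big|\,\|P_{>M}u(t)\|_{H^N}^2-\|P_{>M}u(T)\|_{H^N}^2\big|\lesssim\e^3T^{-\beta/100}.
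\]
\end{prop}

\begin{proof}
Put $M_0=T^{\beta/40}$ and $\ell=\lambda^3T$.

\medskip\noindent{\bf The case $M\ge M_0$.} We recall three standard commutator bounds:
\begin{gather*}
\|[\partial^\alpha,u]\partial_xu\|_2\lesssim\|\nabla u\|_\infty\|u\|_{H^N}\qquad(|\alpha|\le N),\\
\|[\Pi,u]\partial_xv\|_2+\|[m(D/M),u]\partial_xv\|_2\lesssim\|\nabla u\|_\infty\|v\|_2 .
\end{gather*}
Here $m$ is a smooth symbol of order zero. The first bound follows from the Gagliardo--Nirenberg inequality. The other two are due to Calder\'on \cite{Ca} and to Coifman and Meyer \cite{CM}, and uniformity in $M$ follows by scaling. The identities below are justified by mollification.

Let $v=\partial^\alpha u$ with $|\alpha|\le N$. Then
\[
\frac d{dt}\|P_{>M}v\|_2^2=2\int\mathcal{S}\,P_{>M}v\,dz,\qquad
\mathcal{S}=\tfrac12\partial_xu\,P_{>M}v-[P_{>M},u]\partial_xv-P_{>M}[\partial^\alpha,u]\partial_xu,
\]
and $\|\mathcal{S}\|_2\lesssim\e^2\lambda^{12}/T$ by \eqref{sup}. The kernel of $P_{\le M}$ decays rapidly. So on $|z|\ge4\ell$ we may replace $u$ by $(1-\varphi(z/\ell))u$ in $\mathcal{S}$, with negligible error. By \eqref{ext}, this region contributes $O(\e^3T^{1-b+\delta})$ to the increment.

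In $|z|\le4\ell$ we use local smoothing. Write $P_{>M}$ as a sum of four operators $m(D/M)$, each with symbol supported in one of the half planes $\pm\zeta_i\ge M/2$, $i=1,2$. For $\phi=\Pi m(D/M)v$ we have
\[
\big\|\partial_t\phi-i(1+Q(D))\phi+u\partial_x\phi\big\|_2\lesssim\e^2\lambda^{12}/T .
\]
Choose a real Schwartz function $\chi$ on $\R$ with $\chi\ge1$ on $[-4,4]$ and $\widehat\chi$ supported in $[-1,1]$. Let $\Theta'=\chi^2$ and $\widetilde\phi=\chi(z_i/\ell)\phi$. Then, with a fixed sign,
\[
\frac d{dt}\int\Theta(z_i/\ell)|\phi|^2dz=\pm\frac2\ell\,\mathrm{Im}\int\overline{\widetilde\phi}\,\partial_i\widetilde\phi\,dz+O(\e^3\lambda^{12}/T).
\]
By the frequency support of $\widetilde\phi$, the first term on the right has constant sign and modulus $\gtrsim(M/\ell)\|\widetilde\phi\|_2^2$. We integrate in time, sum the four pieces, and use $P_{>M}v=2\,\mathrm{Re}\,\Pi P_{>M}v$. This gives
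\[
\int_T^t\int_{|z|\le4\ell}|P_{>M}v|^2\,dz\,dt'\lesssim\e^2\lambda^{15}T/M .
\]
By the Cauchy--Schwarz inequality, the region $|z|\le4\ell$ contributes $O(\e^3\lambda^{20}M_0^{-1/2})$. This proves the proposition for $M\ge M_0$.

\medskip\noindent{\bf The case $M<M_0$.} The difference $\|P_{>M}u\|_{H^N}^2-\|P_{>M_0}u\|_{H^N}^2$ is a bounded quadratic form in $P_{\le2M_0}f\in H^N$. So it suffices to show that
\begin{equation}\label{mid}
\|P_{\le2M_0}(f(t)-f(T))\|_{H^N}\lesssim\e^2T^{-\beta/40}.
\end{equation}
Let $\Delta_1=P_{\le1}$, and $\Delta_\mu=P_{\le\mu}-P_{\le\mu/2}$ for dyadic $\mu\ge2$. Split $f=f_1+f_2$, where $f_1=P_{\le\mu/16}f$ if $\mu\ge2$ and $f_1=0$ if $\mu=1$. Then
\[
\Delta_\mu B_t^\pm(f,f)=\Delta_\mu\big[B_t^\pm(f_2,f)+B_t^\pm(f_1,f_2)\big].
\]
Since $\|u^2\|_{H^N}\lesssim\|u\|_\infty\|u\|_{H^N}$, the equation and \eqref{sup} give
\[
\|f_2\|_2\lesssim\e\mu^{-N},\qquad \|f_2\|_{BV}\lesssim\e\lambda^{12}\mu^{1-N}.
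\]
By Lemma \ref{size} and \eqref{hX}, each of $f$ and $f_1$ is the sum of a term $\Psi$ with $[\Psi]\la\e$ and a term with $L^1$ norm $O(\e T^{-\beta/20})$. Corollary \ref{bv} and \eqref{disp} now yield
\[
\|\Delta_\mu(f(t)-f(T))\|_{H^N}\lesssim\e^2\big(\mu^2T^{-1/4+C\beta}+\mu T^{-\beta/20}\big).
\]
Summing over $\mu\lesssim M_0$ gives \eqref{mid}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

On the fixed interval $[0,8T_0]$, \eqref{B1}, \eqref{prof} and Lemma \ref{size} give $\|\partial_th\|_X\lesssim\e^2$, and the usual energy inequality gives $\frac d{dt}\|u\|_{H^N}^2=O(\e^3)$. For later times we sum Propositions \ref{weight} and \ref{energy} over dyadic $T$, letting $M\to0$ in the latter. Hence, on $[0,T^*]$,
\[
\|u(t)\|_{H^N}^2=\|u_0\|_{H^N}^2+O(\e^3),\qquad\|h(t)-f(0)\|_X\lesssim\e^2,
\]
and \eqref{B2} holds with $O(\e^2)$ in place of $\e$. For small $\e$ this strictly improves \eqref{B1} and \eqref{B2}. By continuity, the solution is global and all the estimates above hold for all times.

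By \eqref{hX}, $h(t)$ converges in $X$ to a limit $h_\infty$. By \eqref{gL2}, $g(t)$ converges in $L^2$ to a limit $g_\infty$. Proposition \ref{energy} gives
\[
\sup_{t\ge T}\|P_{>M}f(t)\|_{H^N}^2\le\|P_{>M}f(T)\|_{H^N}^2+O(T^{-\beta/100}).
\]
Taking first $T$ and then $M$ large, we see that the high frequencies are uniformly small in $H^N$. So $f(t)\to f_\infty=g_\infty+h_\infty$ in $H^N$. The theorem follows with $u_+=2\,\mathrm{Re}f_\infty$. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

Let $\|\phi\|_Y=\|\langle z\rangle^{\beta/30}(|\phi|+|\nabla\phi|)\|_1$, and define $\mathcal{G}[\phi]$ by
\[
\widehat{\mathcal{G}[\phi]}(\zeta)=-\frac{ic_\sigma}4\,\xi\,\widehat\phi(\zeta/2)^2 .
\]

\begin{prop}\label{struct}
There is $f^\sharp$ such that $\|f^\sharp\|_Y\lesssim\e$, $\|f^\sharp-f(0)\|_1\lesssim\e^2$, and $\widehat{f^\sharp}=\widehat{f_\infty}$ on $|Q-1/2|\le1/4$. With $G_\infty=\mathcal{G}[f^\sharp]$, we have for $t\ge2$
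\[
\Big\|f(t)-\int_1^te^{is}e^{-isQ(D)/2}G_\infty\frac{ds}s\Big\|_{\A_{3t/4}}\lesssim\e .
\]
\end{prop}

\begin{proof}
On $[T,2T]$ we have $\|h\|_{H^N}\la\e\lambda^N$. We combine this with \eqref{hX} through the interpolation inequality \cite{NP}
\[
\|\langle z\rangle^{b(1-1/N)}\phi\|_{H^1}\lesssim\|\phi\|_X^{1-1/N}\|\phi\|_{H^N}^{1/N}.
\]
It follows that $\|h(2T)-h(T)\|_Y\lesssim\e T^{-\beta/30}$, and so $\|h_\infty\|_Y\lesssim\e$.

Let $\Xi=\varphi(4Q(D)-2)$. On the support of its symbol, $|1-Q/2|\ge1/2$. Consider a smooth dyadic piece $s\sim S$ of $\Xi\int\dot g\,ds$, and integrate by parts in $s$ using \eqref{G}. By Lemma \ref{size}, each step gains $S^{-0.4+C\delta}$, while $e^{-isQ(D)/2}\widetilde P_s$ has norm $O(S^C)$ on $Y$. So this piece is $O(\e^2S^{-1})$ in $Y$. Therefore
\[
\|\Xi g_\infty\|_Y\lesssim\e^2,\qquad \|\Xi\go(s)-\Xi g_\infty\|_Y\lesssim\e^2s^{-\beta}.
\]
We set $f^\sharp=h_\infty+\Xi g_\infty$. This function has the three stated properties, and $\|G_\infty\|_Y\lesssim\e^2$.

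Since $h$ is bounded in $L^1$, it remains to replace $G(s)$ by $G_\infty$ in \eqref{G} for $s\ge8T_0$. Put $h^{\rm in}(s)=\varphi(z/s^{1/4})h_\infty$. From $\|R\|_1\lesssim\|R\|_2^{1-1/b}\|R\|_X^{1/b}$, \eqref{R} and \eqref{hX}, we get
\[
\|h^\flat-h^{\rm in}\|_1+\|h^{\rm in}-h_\infty\|_1\lesssim\e s^{-\beta/40}.
\]
We make four replacements.
\begin{itemize}
\item[(a)] Replace $F$ by $F^{\rm in}=h^{\rm in}+\go$. By \eqref{alg} and Lemma \ref{size}, $\dot g(s)$ changes by $O(\e^2s^{-1+6\delta-\beta/40})$ in $\A_{3s/4}$.
\item[(b)] Replace $e^{-iQ(q)/8s}$ by $1$. Since $F^{\rm in}$ has radius $s^{1/4}$, $G$ changes by $O(\e^2s^{-1/2+C\beta})$ in $L^1$. It becomes $P_s\mathcal{G}[F^{\rm in}]$.
\item[(c)] Replace $F^{\rm in}$ by $h^{\rm in}+\Xi\go$. The change $Z(s)$ in $G$ has Fourier support in $\{|Q-2|\ge1,\ |\zeta|\le2s^\delta\}$. Thus $(1-Q(D)/2)^{-1}Z$ is $O(\e^2s^{C\beta})$ in $L^1$, and its $s$-derivative is $O(\e^2s^{-1+C\beta})$. One integration by parts in $s$ shows that $g(t)$ changes by $O(\e^2)$ in $\A_{t/2}$.
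\item[(d)] Replace $h^{\rm in}+\Xi\go$ by $f^\sharp$, and then remove $P_s$. This changes $G$ by $O(\e^2s^{\delta-\beta/40}+\e^2s^{-\delta})$ in $L^1$.
\end{itemize}
The changes of $\dot g$ in (a), (b) and (d) are integrable in $s$. This proves the proposition.
\end{proof}

The first assertion of Theorem \ref{T2} follows at once, and $\widehat{G_\infty}=\mathcal{W}$ on $|Q-2|\le1$. We shall use the elementary formula
\begin{equation}\label{log}
\int_1^Se^{i\nu s}\frac{ds}s=\log_+\frac1{|\nu|+S^{-1}}+O(1),\qquad S\ge1,\ \nu\in\R .
\end{equation}
Taking Fourier transforms in Proposition \ref{struct}, using \eqref{disp} and \eqref{log}, and letting $t\to\infty$, we obtain part (iii).

\medskip\noindent{\bf Proof of (i).} By Proposition \ref{struct} and \eqref{disp},
\[
\psi(t)=e^{it}J_t*G_\infty+O(\e/t),\qquad J_t=\int_1^te^{is}K_{t-s/2}\frac{ds}s .
\]
Let $\zeta=-z^*/2t$, $q=Q(\zeta)$ and $\Lambda_t(z)=\log_+\big(1/(|q-2|+t^{-1/2})\big)$. Then
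\[
J_t(z)=K_t(z)\int_1^te^{i\theta(s)}\frac{2t\,ds}{s(2t-s)},\qquad\theta(s)=s-\frac{qts}{2t-s}.
\]
If $q\notin[1/4,4]$, then $\theta'$ is monotone and $|\theta'|\ge1/2$, so the integral is $O(1)$. If $q\in[1/4,4]$, then $|\theta''|\sim1/t$, and by van der Corput's lemma the range $s\ge\sqrt t$ contributes $O(1)$. For $s\le\sqrt t$ we have $\theta(s)=s(1-q/2)+O(s^2/t)$, and \eqref{log} applies. In all cases
\[
J_t=K_t\Lambda_t+O(1/t).
\]

Since $\|J_t\|_\infty\lesssim(\log t)/t$, we may change $G_\infty$ by $O(\e^2t^{-c})$ in $L^1$, for any fixed $c>0$. Suppose first that $|\zeta|\le t^{1/4}$. We restrict $G_\infty(p)$ to $|p|\le t^{1/4}$. For such $p$,
\[
\Lambda_t(z-p)=\Lambda_t(z)+O(1),\qquad K_t(z-p)=K_t(z)e^{-ip\cdot\zeta}\big(1+O(t^{-1/2})\big).
\]
Hence
\begin{equation}\label{final}
J_t*G_\infty(z)=K_t(z)\widehat{G_\infty}(\zeta)\Lambda_t(z)+O(\e^2/t).
\end{equation}
If $|\zeta|>t^{1/4}$, we replace $G_\infty$ by $P_{\le t^{1/8}}(\mathbf 1_{\{|p|\le t^{1/4}\}}G_\infty)$. The kernel of $e^{i(t-s/2)Q(D)}P_{\le t^{1/8}}$ is $O(t^{-100})$ at distances $\gtrsim t^{5/4}$, so the left side of \eqref{final} is $O(\e^2/t)$. So is the right side, because $|\widehat{G_\infty}(\zeta)|\lesssim\e^2\langle\zeta\rangle^{-1}$. Thus \eqref{final} holds everywhere. As $K_t(z)=c_\sigma t^{-1}e^{-itQ(\zeta)}$ and $u=2\,\mathrm{Re}\,\psi$, part (i) follows.

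\medskip\noindent{\bf Proof of (ii).} The function $\widehat{G_\infty}$ tends to zero at infinity. It is H\"older continuous of order $\beta/30$, with constant $O(\e^2)$. Let $m$ be the maximum of $|\mathcal{W}|$ on $\{Q=2\}$, so that $\mathfrak{a}=m/(4\pi)$.

A point with $|Q-2|=\nu\le1$ lies within distance $O(\nu)$ of this curve. At such a point
\[
|\mathcal{W}|\Lambda_t\le\big(m+O(\e^2\nu^{\beta/30})\big)\Lambda_t\le\tfrac12m\log t+O(\e^2).
\]
With (i), this gives the upper bound. For the lower bound, start at a point where $m$ is attained and move a distance $O(1/t)$ along the gradient flow of $Q$, so that $tQ$ increases by $2\pi$. Along this arc $\Lambda_t=\frac12\log t+O(1)$, and $\widehat{G_\infty}$ changes by $O(\e^2t^{-\beta/30})$. The phase in (i) takes every value. Hence $|u|\ge(\mathfrak{a}\log t-O(\e))/t$ at some point. \qed

\end{document}
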